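\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{stdhyp}{Standing Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Em}{\mathcal{E}^{\mathrm{m}}}

\begin{document}
\numberwithin{equation}{section}

\title[Sharp orders of the Euler method for Random ODEs]{Sharp orders of strong convergence of the Euler method for random ordinary differential equations driven by semi-martingale noises}
\author{Claude}
\date{Autonomous unpublished manuscript}


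\keywords{random ordinary differential equations, Euler method, strong convergence, semi-martingale, difference of convex functions, $K$-functional}

\begin{abstract}
Kloeden and Rosa proved that the Euler method for $\mathrm{d}X_t/\mathrm{d}t=f(t,X_t,Y_t)$ has strong order $1$ when the noise is a square-integrable semi-martingale and $f$ has two bounded derivatives in $y$. We determine the regularity that is actually needed. For $f$ Lipschitz in $(t,x)$, order $1$ holds for all such noises if and only if $f$ is a difference of functions that are convex in $y$, subject to a growth bound and a one-sided condition along the flow. For $f=b(t,x)+g(y)$ we find the worst-case error at every step size $h$, up to constant factors and a term $O(h)$. It is a $K$-functional measuring the approximation of $g$ by differences of convex functions. For $f$ of class $C^\alpha$ in $y$, $0<\alpha\le2$, the optimal order is $\alpha/2$, so Lipschitz fields can have order as low as $1/2$. Such slow convergence occurs only on exceptional meshes. For $\alpha\le 1$ and all numbers of steps outside a set of density zero, the order is $\alpha$ up to a logarithm, and this exponent is optimal too. Thus Lipschitz fields have order $1$ on almost every uniform mesh, up to a logarithmic factor which cannot be replaced by a constant.
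\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the \textbf{random ordinary differential equation (RODE)}
\begin{equation}\label{rode}
\frac{\mathrm{d}X_t}{\mathrm{d}t}=f(t,X_t,Y_t),\qquad t\in I=[0,T],
\end{equation}
with a random initial value $X_0\in\R^d$ and an $\R^k$-valued noise $\{Y_t\}_{t\in I}$. See \cite{HK} for the theory and applications of these equations. On a mesh $0=t_0<\dots<t_N=T$ with largest step $h$, the Euler method reads
\begin{equation}\label{euler}
X^N_{t_{j+1}}=X^N_{t_j}+(t_{j+1}-t_j)f(t_j,X^N_{t_j},Y_{t_j}),\qquad X^N_0=X_0 .
\end{equation}
Unless we say otherwise, the mesh is uniform, so that $h=T/N$. The method has \emph{strong order} $\gamma$ if, for some constant $c$ and all $N$,
\[
e_N:=\max_{0\le j\le N}\E|X_{t_j}-X^N_{t_j}|\le c\,h^\gamma .
\]

A step-by-step error analysis gives an order equal to the H\"older exponent of the noise, see Wang, Cao, Han and Kloeden \cite{WCHK}. Kloeden and Rosa \cite[Theorem 7.1]{KR} obtained order $1$ for every semi-martingale whose martingale part and total variation part are square integrable. They assume that $f$ is Lipschitz in $x$, that $\partial_tf$ grows at most linearly, and that $f$ is $C^2$ in $y$ with $D_yf$ and $D_{yy}f$ bounded. The second derivative enters through It\^o's formula.

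Related results concern convergence in law. Jacod, Jakubowski and M\'emin \cite{JJM} proved that the error of the Riemann sums of any semi-martingale, divided by $h$, is tight. Altmeyer \cite{Alt} obtained limit theorems at the same rate for Sobolev functions of nondegenerate continuous It\^o processes. Recently, Hirokane \cite{Hir} identified the limit law of the Euler error for additive semi-martingale noise with absolutely continuous characteristics and a drift of class $C^{1,1}_{\mathrm{loc}}$. He also treats rougher drifts under conditions on the small jumps or on the smoothing effect of the noise.

These works go below two derivatives by restricting the noise. Here we keep all semi-martingale noises and ask what has to be assumed of $f$. One would like Lipschitz continuity to suffice for order $1$. This turns out to be false, but nearly true for most $N$. The results are as follows.
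\begin{enumerate}
\item \emph{The exact condition for order $1$.} Among fields that are Lipschitz in $(t,x)$, order $1$ holds for all noises if and only if $f$ is a difference of functions which are convex in $y$, obey a growth bound, and decrease at a controlled rate along the flow (Theorem \ref{thmiff}). The estimate then holds in $L^p$, with the maximum inside the expectation, on arbitrary meshes (Theorem \ref{thmupper}). This covers absolute values, maxima and polynomial growth in $y$, and, for many fields, noises of infinite variance. A local version gives the pathwise convergence for non-globally Lipschitz fields suggested in \cite{KR} (Corollary \ref{corlocal}).
\item \emph{The whole range of orders.} For $f=b(t,x)+g(y)$, the worst-case error $\mathcal E_N$ satisfies, for every $N$,
\[
\mathcal E_N+h\asymp\inf_{u_1,u_2\text{ convex}}\Big\{\|g-(u_1-u_2)\|_w+h\big(\|u_1\|_w+\|u_2\|_w\big)\Big\}+h,
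\]
where $\|\cdot\|_w$ is a weighted supremum norm (Theorem \ref{thmtwosided}). For general $f$ of class $C^\alpha$ in $y$, $0<\alpha\le2$, the order is $\alpha/2$ (Corollary \ref{corholder}), and it can be no better (Proposition \ref{propsharp}).
\item \emph{Almost every mesh.} If $f$ is only Lipschitz in $y$, then
\[
\frac1Q\sum_{Q\le N<2Q}\Big(\E\max_j|X_{t_j}-X^N_{t_j}|^2\Big)^{1/2}\le c\,\frac{(\log Q)^{3/2}}{Q}.
\]
For $\alpha$-H\"older $f$, the corresponding order is $\alpha$, twice the worst-case order (Theorem \ref{thmtypical}). The exponent $\alpha$ is optimal, and the logarithm above cannot be dropped (Propositions \ref{propsharp} and \ref{proplog}). We do not determine its best power.
\end{enumerate}

As in \cite{KR}, we estimate the global error directly. We compare it, from above and below, with the error of the Riemann sums of the single process $G_t=f(t,X_t,Y_t)$, which does not depend on the mesh. A transfer of this kind is also used in \cite{Hir}. For the upper bound we make the noise piecewise constant. The subgradient inequality then writes a convex function of the noise as a stochastic integral plus an increasing process. The stochastic integral is handled by the exchange of integrals used in \cite{JJM,KR}, and the increasing process contributes at most $h$ times its total increase. This is a quantitative use of Meyer's observation \cite{Mey} that convex functions preserve semi-martingales.

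For the converse, note that a jump of the noise at a mesh point is seen by the scheme at once, while a jump in the middle of a step is missed for a time $h/2$. A martingale can choose between the two in advance. An error bound therefore controls selected sums of increments of $f$ along martingales, and we obtain the convex functions as value functions of an optimization problem. For a function of $y$ alone, this last step is the martingale characterization of differences of convex functions due to Kalton, Konyagin and Vesel\'y \cite[Section 2]{KKV}. See also \cite[Theorem 5.5]{CJPS} for functions of a real Brownian motion. We adapt the construction of \cite{KKV} to the flow of the equation. To get a converse from a \emph{single} value of $N$, we add a switching cost to the optimization problem.

Averaging over the number of nodes is an idea from numerical integration, going back to Bakhvalov and developed by Kritzer, Kuo, Nuyens and Ullrich \cite{KKNU}. Their results need Sobolev smoothness above $1/2$ or a random shift of the nodes. Our process $G$ has smoothness at most $1/2$ in general, the nodes are not shifted, and all partial sums must be controlled. We deal with this by means of the spacing of Farey fractions and the Carleson--Hunt inequality.

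\section{Pathwise solutions and main assumptions}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We fix a growth exponent $r\ge1$ and set
\[
w(x,y)=1+|x|+|y|^r .
\]
The setting of \cite{KR} corresponds to $r=2$.

\begin{stdhyp}\label{hyp}
The function $f:I\times\R^d\times\R^k\to\R^d$ is continuous and, for some $L>0$,
\begin{gather}
|f(t,x,y)|\le Lw(x,y),\qquad |f(t,x,y)-f(t,x',y)|\le L|x-x'|,\label{lipx}\\
|f(t,x,y)-f(s,x,y)|\le L|t-s|\,w(x,y).\label{lipt}
\end{gather}
The noise $Y$ is adapted and c\`adl\`ag on a filtered probability space satisfying the usual conditions, and $X_0$ is $\mathcal F_0$-measurable.
\end{stdhyp}

The measurability of $X_0$ is implicit in the stochastic integrals of \cite{KR}. We call $(X_0,Y)$ the \emph{data}. Statements about all data refer to all filtered probability spaces. The letter $C$ denotes constants depending only on $d,k,r,L,T$ and on the exponents $p,\alpha$ when these occur.

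Equation \eqref{rode} has a unique pathwise solution. Put $W=1+|X_0|+\sup_{t}|Y_t|^r$. Gronwall's inequality gives
\begin{equation}\label{apriori}
w(X_t,Y_s)\le CW,\qquad |X_t-X_s|\le CW|t-s|,\qquad s,t\in I .
\end{equation}
Let $\Phi^y_{s,t}(x)$ be the value at time $t$ of the solution with constant noise $y$ which equals $x$ at time $s$. It is defined for all $s,t\in I$, is jointly continuous, and satisfies
\begin{equation}\label{flow}
|\Phi^y_{s,t}(x)-x|\le C|t-s|\,w(x,y).
\end{equation}

For $K\ge0$, let $\mathcal C(K)$ be the set of Borel functions $\Psi:I\times\R^d\times\R^k\to\R$ which are convex in $y$, satisfy $|\Psi|\le Kw$, and obey
\begin{equation}\label{onesided}
\Psi\big(t,\Phi^y_{s,t}(x),y\big)\ge\Psi(s,x,y)-K(t-s)\,w(x,y),\qquad s\le t.
\end{equation}
For a continuous $g:I\times\R^d\times\R^k\to\R^d$, put $\|g\|_w=\sup|g|/w$. Let $\|g\|_{\DC}\in[0,\infty]$ be the infimum of those $K$ for which every component of $g$ is a difference of two elements of $\mathcal C(K)$. The flow in \eqref{onesided} is always that of $f$. The associated $K$-functional, in the sense of Peetre, is
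\begin{equation}\label{Kfun}
\mathcal K(f,h)=\inf_{g\text{ continuous}}\big\{\|f-g\|_w+h\|g\|_{\DC}\big\}.
\end{equation}
In particular, $\mathcal K(f,h)\le L$ and $\mathcal K(f,h)\le h\|f\|_{\DC}$.

\begin{remark}\label{remauto}
By \eqref{flow}, condition \eqref{onesided} holds with $K=C$ for every function satisfying \eqref{lipx} and \eqref{lipt}. Hence $\|f\|_{\DC}<\infty$ whenever the components of $f$ are differences of functions which are convex in $y$ and satisfy bounds of this form. For $r=1$, examples are linear combinations of $\max_iy_i$, $|x_1-y_1|$, distances from $y$ to convex sets, and Lipschitz functions of $(t,x)$. For $r=2$, one may add any field whose derivative $D_yf$ is uniformly Lipschitz in $y$, since its components become convex after adding a multiple of $|y|^2$.
\end{remark}

\section{Semi-martingale noises}

Our reference for this section is \cite{Pro}. A semi-martingale can be written as $Y=Y_0+F+Z$, with $F$ adapted and of finite variation, $Z$ a local martingale, and $F_0=Z_0=0$. Let $V_t$ be the variation of $F$ on $[0,t]$, and let $[Z]$ be the sum of the quadratic variations of the components of $Z$. For $q\ge1$, set
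\[
\|Y\|_{\mathcal H^q}=\inf\big\||Y_0|+V_T+[Z]_T^{1/2}\big\|_q ,
\]
the infimum being over all decompositions. We measure the data by
\[
\Lambda_p=1+\|X_0\|_p+\|Y\|^r_{\mathcal H^{pr}},\qquad 1\le p<\infty,
\]
and call them \emph{admissible} if $Y$ is a semi-martingale and $\Lambda_1<\infty$.

The Burkholder--Davis--Gundy inequalities \cite[Theorem IV.48]{Pro} state that $\|\sup_t|Z_t|\|_q$ and $\|[Z]_T^{1/2}\|_q$ are comparable for $1\le q<\infty$. Therefore $\|W\|_p\le C\Lambda_p$, and $\Lambda_1\le C\E W$ if $Y$ is a martingale. If in addition $r>1$, Doob's inequality gives
\begin{equation}\label{doob}
\E W+\Lambda_1\le C\,\E\,w(X_0,Y_T).
\end{equation}

Let $0=s_0<\dots<s_n=T$, and let $H_i\in\R^k$ be $\mathcal F_{s_{i-1}}$-measurable with $|H_i|\le W^{1-1/r}$. The same inequalities, followed by $W^{1-1/r}a\le W+a^r$ for $a\ge 0$, give, for a suitable decomposition,
\begin{equation}\label{bdg}
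\Big\|\max_{m\le n}\Big|\sum_{i=1}^mH_i\cdot(Y_{s_i}-Y_{s_{i-1}})\Big|\Big\|_p\le C\big\|W^{1-1/r}\big(V_T+[Z]_T^{1/2}\big)\big\|_p\le C\Lambda_p .
\end{equation}

We use two constructions of martingale noises. The first is the \emph{mixture} of a sequence of data with martingale noises: choose the $n$-th data with probability $p_n$, and let the choice be known at time $0$. The expectation of a nonnegative functional of the mixture is the $p_n$-weighted sum of the individual expectations. If the mixture has $\E W<\infty$, then its noise is a martingale and it is admissible.

For the second, a \emph{finite martingale} is an $\R^k$-valued martingale $M_0,\dots,M_n$ on a finite probability space with a filtration $(\mathcal G_i)$ such that $\mathcal G_0$ is trivial. A sequence $\theta_1,\dots,\theta_n$ is \emph{predictable} if each $\theta_i$ is $\mathcal G_{i-1}$-measurable. Given such a sequence with values in $\{0,1\}$ and indices $1\le j_1<\dots<j_n\le N$, define
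\begin{equation}\label{embed}
\sigma_i=t_{j_i}-\theta_ih/2,\qquad \nu(t)=\#\{i:\sigma_i\le t\},\qquad Y_t=M_{\nu(t)} .
\end{equation}
For $i<n$ we have $\{\nu(t)\le i\}=\{\sigma_{i+1}>t\}\in\mathcal G_i$, so $\nu(t)$ is a stopping time. By optional sampling, $Y$ is a martingale for the filtration $\mathcal F_t=\mathcal G_{\nu(t)}$.

\section{Basic bound for the global error}

In this section the mesh is arbitrary. For a bounded Borel function $u$ on $I$, put
\[
R^N_j(u)=\sum_{i<j}\int_{t_i}^{t_{i+1}}(u_s-u_{t_i})\dd s,\qquad R^N_*(u)=\max_{j\le N}|R^N_j(u)| .
\]
Then $R^N_*(u)\le2T\sup|u|$, and $R^N_*(u)$ is at most $h$ times the total variation of $u$. If $u$ is right-continuous and of finite variation, Fubini's theorem gives
\begin{equation}\label{fubini}
R^N_j(u)=\int_{(0,t_j]}\rho(s)\dd u_s,\qquad\text{where }\rho(s)=t_{i+1}-s\text{ for }t_i<s\le t_{i+1}.
\end{equation}

\begin{lemma}\label{lembasic}
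Under the Standing Hypothesis \ref{hyp}, let $G_t=f(t,X_t,Y_t)$. Then
\[
\max_j|X_{t_j}-X^N_{t_j}|\le e^{LT}R^N_*(G)\qquad\text{and}\qquad \E|R^N_N(G)|\le(1+LT)\,e_N .
\]
\end{lemma}

\begin{proof}
Subtracting \eqref{euler} from the integrated equation, we get
\[
X_{t_j}-X^N_{t_j}=R^N_j(G)+\sum_{i<j}(t_{i+1}-t_i)\big(f(t_i,X_{t_i},Y_{t_i})-f(t_i,X^N_{t_i},Y_{t_i})\big).
\]
The sum has norm at most $L\sum_{i<j}(t_{i+1}-t_i)|X_{t_i}-X^N_{t_i}|$. The discrete Gronwall inequality gives the first bound. Solving for $R^N_N(G)$ and taking expectations gives the second.
\end{proof}

If the scheme starts from some $X^N_0\ne X_0$, the same proof adds $e^{LT}|X_0-X_0^N|$ to the first bound.

\section{Strong convergence for semi-martingale noises}

The following estimate takes the place of It\^o's formula.

\begin{proposition}\label{propdc}
Under the Standing Hypothesis \ref{hyp}, let $Y$ be a semi-martingale, $p\ge1$ and $\Lambda_p<\infty$. For every continuous $g$ and every mesh,
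\[
\big\|R^N_*\big(g(\cdot,X,Y)\big)\big\|_p\le Ch\|g\|_{\DC}\,\Lambda_p .
\]
\end{proposition}

\begin{proof}
Let $\Psi\in\mathcal C(1)$, and let $\zeta(t,x,y)$ be the subgradient of $\Psi(t,x,\cdot)$ at $y$ of least norm. It is a Borel function, being the limit as $\lambda\downarrow0$ of the $y$-gradients of the Moreau envelopes $\inf_{z\in\mathbb Q^k}\{\Psi(t,x,z)+|y-z|^2/(2\lambda)\}$. With $\ell=w(x,y)^{1/r}\ge|y|$, every unit vector $z$ satisfies
\[
\ell\,\zeta(t,x,y)\cdot z\le\Psi(t,x,y+\ell z)-\Psi(t,x,y)\le Cw(x,y).
\]
Thus $|\zeta|\le Cw^{1-1/r}$.

Take a partition $0=s_0<\dots<s_n=T$ containing the mesh. Put $\hat Y_t=Y_{s_i}$ for $s_i\le t<s_{i+1}$ and $\hat Y_T=Y_T$. Let $\hat X$ be the exact solution with data $(X_0,\hat Y)$. It satisfies \eqref{apriori} with the same $W$. On $[s_{i-1},s_i]$ it follows the flow with constant noise $Y_{s_{i-1}}$, so $\hat X_{s_i}$ is $\mathcal F_{s_{i-1}}$-measurable. Hence $H_i=\zeta(s_i,\hat X_{s_i},Y_{s_{i-1}})$ is $\mathcal F_{s_{i-1}}$-measurable, and $|H_i|\le CW^{1-1/r}$. Define
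\[
P_t=\Psi(t,\hat X_t,\hat Y_t),\qquad S_t=\sum_{0<s_i\le t}H_i\cdot(Y_{s_i}-Y_{s_{i-1}}).
\]
By \eqref{onesided} and \eqref{apriori}, there is a constant $C_0$ such that
\[
\Psi(t,\hat X_t,Y_{s_{i-1}})\ge P_s-C_0W(t-s),\qquad s_{i-1}\le s<t\le s_i .
\]
For $t<s_i$ the left side equals $P_t$. For $t=s_i$ it is at most $P_{s_i}-(S_{s_i}-S_s)$, by the subgradient inequality. Therefore
\[
A_t=P_t-S_t+C_0Wt
\]
is nondecreasing on $I$. Since $|P_t|\le CW$, we obtain
\[
R^N_*(P)\le h(A_T-A_0)+R^N_*(S)+hC_0WT\le ChW+h|S_T|+R^N_*(S).
\]
By \eqref{fubini},
\[
R^N_j(S)=\sum_{0<s_i\le t_j}\rho(s_i)H_i\cdot(Y_{s_i}-Y_{s_{i-1}}),\qquad 0\le\rho\le h .
\]
So \eqref{bdg} applies to both $S_T$ and $R^N_*(S)/h$, and $\|R^N_*(P)\|_p\le Ch\Lambda_p$. By scaling and taking differences,
\begin{equation}\label{hatbound}
\big\|R^N_*\big(g(\cdot,\hat X,\hat Y)\big)\big\|_p\le Ch\|g\|_{\DC}\,\Lambda_p ,
\end{equation}
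with $C$ independent of the partition.

Now keep the mesh fixed and let $\max_i(s_i-s_{i-1})\to0$. For each path, $\hat Y_t\to Y_t$ boundedly, outside a countable set of times, and $\hat Y_{t_j}=Y_{t_j}$. Moreover,
\[
\sup_t|\hat X_t-X_t|\le e^{LT}\int_0^T|f(s,X_s,\hat Y_s)-f(s,X_s,Y_s)|\dd s\to0 .
\]
As $g$ is continuous, $R^N_*(g(\cdot,\hat X,\hat Y))\to R^N_*(g(\cdot,X,Y))$ almost surely. The claim follows from \eqref{hatbound} and Fatou's lemma.
\end{proof}

\begin{theorem}\label{thmupper}
Under the Standing Hypothesis \ref{hyp}, let $Y$ be a semi-martingale, $p\ge1$ and $\Lambda_p<\infty$. On every mesh with largest step $h$,
\begin{equation}\label{upper}
\Big\|\max_j|X_{t_j}-X^N_{t_j}|\Big\|_p\le C\,\mathcal K(f,h)\,\Lambda_p .
\end{equation}
In particular, the Euler method has strong order $1$ if $\|f\|_{\DC}<\infty$.
\end{theorem}

\begin{proof}
For any continuous $g$, \eqref{apriori} gives
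\[
R^N_*(G)\le C\|f-g\|_wW+R^N_*\big(g(\cdot,X,Y)\big).
\]
Apply Lemma \ref{lembasic} and Proposition \ref{propdc}, and take the infimum over $g$.
\end{proof}

\begin{corollary}\label{corholder}
In the setting of Theorem \ref{thmupper}, let $r\ge2$ and $0<\alpha\le2$, and suppose that
\begin{equation}\label{second}
|f(t,x,y+z)-2f(t,x,y)+f(t,x,y-z)|\le L|z|^\alpha,\qquad |z|\le1 .
\end{equation}
Then the left side of \eqref{upper} is at most $Ch^{\alpha/2}\Lambda_p$.
\end{corollary}

\begin{proof}
Let $\eta$ be a smooth, even probability density supported in the unit ball. For $0<\delta\le1$, let $g$ be the convolution of $f$ in $y$ with $\eta_\delta=\delta^{-k}\eta(\cdot/\delta)$. Both $\eta_\delta$ and $D^2\eta_\delta$ are even, and $D^2\eta_\delta$ has integral zero. Hence \eqref{second} gives $|f-g|\le C\delta^\alpha$ and $|D_{yy}g|\le C\delta^{\alpha-2}$. Each component of $g$ thus becomes convex in $y$ after adding $C\delta^{\alpha-2}|y|^2$. Also, $g$ satisfies \eqref{lipx} and \eqref{lipt} with $C$ in place of $L$. By Remark \ref{remauto}, $\mathcal K(f,h)\le C(\delta^\alpha+h\delta^{\alpha-2})$. Take $\delta=(h/T)^{1/2}$.
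\end{proof}

After enlarging $L$, condition \eqref{second} holds if $f$ is $\alpha$-H\"older in $y$ with $\alpha\le1$, or if $D_yf$ is $(\alpha-1)$-H\"older in $y$ with $\alpha>1$, uniformly in $(t,x)$.

\begin{remark}
The theorem of Kloeden and Rosa is contained in the case $\alpha=r=2$, $p=1$. They require only $\E|Y_0|<\infty$ of the initial value of the noise. To allow for this, take the state $(X_t,Y_0)$, the noise $Y-Y_0$, and the field $(t,(x,z),y)\mapsto(f(t,x,z+y),0)$. This field satisfies \eqref{lipx}, \eqref{lipt} and \eqref{second} under their hypotheses. For the examples with $r=1$ in Remark \ref{remauto}, Theorem \ref{thmupper} needs only $Y\in\mathcal H^1$. This includes stable L\'evy noises of index in $(1,2)$.
\end{remark}

Without global bounds or moments, we still obtain a pathwise rate.

\begin{corollary}\label{corlocal}
In place of \eqref{lipx} and \eqref{lipt}, suppose that each component of $f$ is a difference of two locally Lipschitz functions of $(t,x,y)$ which are convex in $y$. Let $Y$ be any semi-martingale, and assume that the solution exists on $I$ almost surely. Then $N\max_j|X_{t_j}-X^N_{t_j}|$ is bounded in probability, and $N^\gamma\max_j|X_{t_j}-X^N_{t_j}|\to0$ almost surely for every $\gamma<1$.
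\end{corollary}

\begin{proof}
Let $\varepsilon>0$. Every semi-martingale starting at zero is prelocally in $\mathcal H^\infty$ \cite[Section V.2]{Pro}. So there are $\tilde Y\in\bigcap_{q<\infty}\mathcal H^q$, a radius $R$, and an event of probability at least $1-\varepsilon$ on which $Y=\tilde Y$ and $\sup_t(|X_t|+|Y_t|)\le R-1$. Let $\Pi$ be the projection onto the ball $\{|x|\le R\}$. Replace the data by $(\Pi X_0,\tilde Y)$, and each function $\Psi$ in the decomposition of $f$ by
\[
\inf_{|z|\le R}\big\{\Psi(t,\Pi x,z)+L_R|y-z|\big\},
\]
where $L_R$ is a Lipschitz constant of $\Psi$ on $\{|x|,|y|\le R\}$. This function is globally Lipschitz, is convex in $y$, and equals $\Psi$ on that set.

By Theorem \ref{thmupper} with $r=1$, the maximal error of the modified problem is $O(1/N)$ in every $L^p$. By the Borel--Cantelli lemma it is $o(N^{-\gamma})$ almost surely. On the event above, the two exact solutions agree, and the two Euler approximations agree once the modified error is at most $1$. Since $\varepsilon$ is arbitrary, both claims follow.
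\end{proof}

\section{Necessary conditions and the worst-case error}

In this section $r>1$ and the mesh is uniform, except where stated. The \emph{worst-case error} is
\[
\mathcal E_N=\sup\{e_N/\Lambda_1:\ (X_0,Y)\text{ admissible}\}.
\]
It is finite by Theorem \ref{thmupper}. Let $\Em_N\le\mathcal E_N$ be the same supremum restricted to martingale noises.

\begin{lemma}\label{lemuniform}
If the method has strong order $\gamma$ for all admissible data with martingale noise, then $\sup_NN^\gamma\Em_N<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are integers $N_n$ and data with martingale noise and $\Lambda_1=\lambda_n$ such that $N_n^\gamma e_{N_n}\ge4^n\lambda_n$. Mix these data with probabilities $p_n=c\,2^{-n}/\lambda_n$, where $c\ge1$ is the normalizing constant. The mixture has $\E W\le Cc$, so it is admissible. Its errors satisfy $N_n^\gamma e_{N_n}\ge2^n$ for all $n$, a contradiction.
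\end{proof}

\begin{lemma}\label{lemtest}
Let $Y$ be the noise \eqref{embed}, and let $X_0$ be deterministic. Then
\[
\E\Big|\sum_{i=1}^n\theta_i\big(f(\sigma_i,X_{\sigma_i},M_i)-f(\sigma_i,X_{\sigma_i},M_{i-1})\big)\Big|\le C(1+N\Em_N)\,\E\,w(X_0,M_n).
\]
\end{lemma}

\begin{proof}
The sum on the left is $\sum_i\theta_i\Delta G_{\sigma_i}$, where $\Delta G$ denotes the jump of $G$. By \eqref{lipx}, \eqref{lipt} and \eqref{apriori}, $G$ is the sum of its jumps and of a function with Lipschitz constant $CW$. Since $\rho(\sigma_i)=\theta_ih/2$, formula \eqref{fubini} gives
\[
\frac h2\Big|\sum_i\theta_i\Delta G_{\sigma_i}\Big|\le|R^N_N(G)|+ChW .
\]
Take expectations, and use Lemma \ref{lembasic} and \eqref{doob}.
\end{proof}

We can now characterize the fields for which the method has order $1$.

\begin{theorem}\label{thmiff}
Let $f$ satisfy the Standing Hypothesis \ref{hyp} with $r>1$. The following are equivalent.
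\begin{enumerate}
\item[(a)] The Euler method has strong order $1$ for all admissible data with martingale noise.
\item[(b)] $\|f\|_{\DC}<\infty$.
\item[(c)] For every $p\ge1$ there is $c_p$ such that $\|\max_j|X_{t_j}-X^N_{t_j}|\|_p\le c_ph\Lambda_p$ for all admissible data and all meshes, uniform or not.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thmupper} shows that (b) implies (c), and (c) contains (a). Assume (a). By Lemma \ref{lemuniform}, $N\Em_N$ is bounded. Fix a component $\phi$ of $f$.

A \emph{strategy from} $(t,x,y)$ consists of a finite martingale $M_0=y,M_1,\dots,M_n$ with $n\ge0$, a predictable sequence $\theta_i\in\{-1,0,1\}$, and deterministic times $t=s_0\le s_1\le\dots\le s_n\le T$. Its positions are $\xi_0=x$ and $\xi_i=\Phi^{M_{i-1}}_{s_{i-1},s_i}(\xi_{i-1})$, and its gain is
\[
\Gamma=\E\sum_{i=1}^n\theta_i\big(\phi(s_i,\xi_i,M_i)-\phi(s_i,\xi_i,M_{i-1})\big).
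\]
We claim that there is a constant $B$, depending only on $f$, $r$ and $T$, such that
\begin{equation}\label{gain}
\Gamma\le B\,\E\,w(x,M_n).
\end{equation}
Splitting $\theta$ into its positive and negative parts, it suffices to bound $|\Gamma|$ when $\theta_i\in\{0,1\}$. For large $N$, choose $j_1<\dots<j_n$ so that $t_{j_i}\to s_i$ as $N\to\infty$. Use the noise \eqref{embed} and the initial value $X_0=\Phi^y_{t,0}(x)$. Then $\sigma_i\to s_i$, and $X_{\sigma_i}\to\xi_i$ by continuity of the flow. By \eqref{flow} and Jensen's inequality, $|X_0|\le Cw(x,y)\le C\E\,w(x,M_n)$. The probability space is finite, so we may let $N\to\infty$ in Lemma \ref{lemtest}. This proves \eqref{gain}.

Define
\[
U(t,x,y)=\inf\big\{B\,\E|M_n|^r-\Gamma\big\},
\]
the infimum being over all strategies from $(t,x,y)$. By \eqref{gain} and the choice $n=0$,
\[
-B(1+|x|)\le U(t,x,y)\le B|y|^r .
\]
Fix the increments $M_i-M_0$, the sequence $\theta$, and times $s_1'\le\dots\le s_n'$ in $I$, and set $s_i=\max\{s_i',t\}$. The quantity in braces is then continuous in $(t,x,y)$, and all strategies arise in this way. So $U$ is upper semicontinuous, and hence Borel.

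For $s\le t$, every strategy from $(t,\Phi^y_{s,t}(x),y)$ yields one from $(s,x,y)$ with the same martingale and the same gain. Thus
\begin{equation}\label{Umono}
U(s,x,y)\le U\big(t,\Phi^y_{s,t}(x),y\big).
\end{equation}

Finally, fix $(t,x)$ and omit it from the notation. Let $y=\lambda y_1+(1-\lambda)y_2$ with $0<\lambda<1$, and take strategies from $y_1$ and $y_2$. Inserting steps in which the martingale does not move, we may assume that they use the same times. Build a strategy from $y$ as follows. At time $t$, move to $y_1$ or $y_2$ with probabilities $\lambda$ and $1-\lambda$, using $\theta_1=\mp1$. Then follow the corresponding given strategy. Taking infima, we find
\[
U(y)\le\lambda U(y_1)+(1-\lambda)U(y_2)\pm\big(\lambda\phi(y_1)+(1-\lambda)\phi(y_2)-\phi(y)\big).
\]
So $U+\phi$ and $U-\phi$ are convex in $y$. By \eqref{Umono} and Remark \ref{remauto}, both belong to some $\mathcal C(K)$. Since $\phi=\frac12(U+\phi)-\frac12(U-\phi)$, this proves (b).
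\end{proof}

That proof lets $N$ tend to infinity. When the noise enters through a separate term, the estimate \eqref{upper} can be reversed for each $N$. For $g:\R^k\to\R^d$, set
\[
\mathcal K_0(g,h)=\inf\Big\{\|g-(u_1-u_2)\|_w+h\big(\|u_1\|_w+\|u_2\|_w\big)\Big\},
\]
where $u_1,u_2:\R^k\to\R^d$ range over the functions with convex components. For functions of $y$ alone, $\|\cdot\|_w$ is the supremum norm with weight $v(y)=1+|y|^r$.

\begin{theorem}\label{thmtwosided}
Let $f(t,x,y)=b(t,x)+g(y)$, with $g(0)=0$, satisfy the Standing Hypothesis \ref{hyp} with $r>1$. For every $N$, with $h=T/N$,
\begin{equation}\label{twosided}
\mathcal E_N\le C\big(\mathcal K_0(g,h)+h\big),\qquad \mathcal K_0(g,h)\le C\big(\Em_N+h\big).
\end{equation}
For $0<\gamma\le1$, the method therefore has strong order $\gamma$ for all admissible data if and only if $\mathcal K_0(g,h)=O(h^\gamma)$ as $h\to0$. It has order $1$ for all admissible data if and only if each component of $g$ is a difference of two convex functions that are $O(1+|y|^r)$.
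\end{theorem}

\begin{proof}
We have $b(t,x)=f(t,x,0)$ and $\|g\|_w\le2L$. The first inequality follows from Theorem \ref{thmupper} on using $b+u_1-u_2$ in \eqref{Kfun}.

For the second, fix a component $\phi$ of $g$. Lemma \ref{lemtest}, with $n=N$ and $X_0=0$, provides $\eta=C(\Em_N+1/N)$ such that
\begin{equation}\label{block}
\E\sum_{i=1}^N\theta_i\big(\phi(M_i)-\phi(M_{i-1})\big)\le N\eta\,\E\,v(M_N)
\end{equation}
for all finite martingales with $N$ steps and all predictable $\theta_i\in\{0,1\}$.

Now take a finite martingale with any number $n\ge0$ of steps, a predictable sequence $\theta_1,\dots,\theta_n\in\{0,1\}$, and a constant $\theta_0\in\{0,1\}$. We claim that
\[
J=\E\Big[2N\eta\,v(M_n)+\eta\sum_{i=1}^n|\theta_i-\theta_{i-1}|\,v(M_{i-1})-\sum_{i=1}^n\theta_i\big(\phi(M_i)-\phi(M_{i-1})\big)\Big]
\]
is nonnegative. Let $\tau_1<\dots<\tau_\kappa$ be the indices $0\le i<n$ with $\theta_{i+1}\ne\theta_i$. Put $\tau_0=0$, and $\tau_m=n$ for $m>\kappa$. These are stopping times because $\theta$ is predictable, so $\tilde M_m=M_{\tau_m}$ is a martingale. The last sum in $J$ equals
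\begin{equation}\label{regroup}
\sum_{m\ge1}\tilde\theta_m\big(\phi(\tilde M_m)-\phi(\tilde M_{m-1})\big),
\end{equation}
where $\tilde\theta_m=\theta_0$ for odd $m$ and $\tilde\theta_m=1-\theta_0$ for even $m$.

Divide \eqref{regroup} into the blocks $lN<m\le(l+1)N$, $l\ge0$. The $l$-th block vanishes outside the event $A_l=\{\kappa\ge lN\}\in\mathcal G_{\tau_{lN}}$. Apply \eqref{block} conditionally on each atom of $\mathcal G_{\tau_{lN}}$ in $A_l$. Since $v(\tilde M_m)$ is a submartingale, the expectation of this block is at most
\[
N\eta\,\E\big[1_{A_l}v(\tilde M_{(l+1)N})\big]\le\eta\,\E\Big[1_{A_l}\sum_{(l+1)N<m\le(l+2)N}v(\tilde M_m)\Big].
\]
The ranges of $m$ on the right are disjoint for different $l$, and on $A_l$ they satisfy $m\le\kappa+2N$. So the expectation of \eqref{regroup} is at most
\[
\eta\,\E\sum_{m=1}^{\kappa+2N}v(\tilde M_m)=\eta\,\E\sum_{m=1}^{\kappa}v(M_{\tau_m})+2N\eta\,\E\,v(M_n).
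\]
This says precisely that $J\ge0$.

For $a\in\{0,1\}$, let $U_a(y)$ be the infimum of $J$ over all choices with $M_0=y$ and $\theta_0=a$. The choice $n=0$ gives $0\le U_a\le2N\eta v$. Changing $\theta_0$ alone changes $J$ by at most $\eta v(y)$, so $|U_0-U_1|\le\eta v$. If $y=\lambda y_1+(1-\lambda)y_2$, we may begin with a step to $y_1$ or $y_2$ with $\theta_1=a$, which incurs no switching cost. As in the preceding proof,
\[
U_a(y)\le\lambda U_a(y_1)+(1-\lambda)U_a(y_2)-a\big(\lambda\phi(y_1)+(1-\lambda)\phi(y_2)-\phi(y)\big).
\]
Thus $u_1=U_0$ and $u_2=U_1-\phi$ are convex, and
\[
\|\phi-(u_1-u_2)\|_w\le\eta,\qquad \|u_1\|_w+\|u_2\|_w\le4N\eta+2L .
\]
Doing this for every component gives the second inequality in \eqref{twosided}.

The criterion for order $\gamma$ follows from \eqref{twosided}, Lemma \ref{lemuniform} and the monotonicity of $\mathcal K_0$ in $h$. In the last assertion, sufficiency follows from \eqref{twosided}, and necessity from Theorem \ref{thmiff} on fixing $(t,x)=(0,0)$.
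\end{proof}

\section{Strong convergence on almost every mesh}

We now show that a fixed noise cannot be unfavourable for many values of $N$ at once. By rescaling time we take $T=1$. Let $Q\ge2$ be an integer. In this section, sums over $N$ and $N'$ run over $Q\le N,N'<2Q$. We repeatedly use
\begin{equation}\label{gcd}
\sum_{N,N'}\gcd(N,N')\le\sum_{l<2Q}l\,(2Q/l)^2\le CQ^2\log Q .
\end{equation}

For $u\in L^2(0,1)$, put
\[
u^*(\xi)=\sup_{0\le t\le1}\Big|\int_0^tu_s\,e^{2\pi\ii\xi s}\dd s\Big| .
\]
The Carleson--Hunt theorem \cite{Car,Hun}, in its form for Fourier integrals \cite[Chapter 6]{Gra}, says that the maximal partial Fourier integral is bounded on $L^2(\R)$. Applied to the function with Fourier transform $u1_{[0,1]}$, it gives $\int_\R u^*(\xi)^2\dd\xi\le C\int_0^1|u_s|^2\dd s$. Any $C^1$ function $F$ satisfies $|F(n)|\le\int_n^{n+1}(|F|+|F'|)$. Hence $u^*(n)\le\int_n^{n+1}(u^*+2\pi\tilde u^*)$, where $\tilde u_s=su_s$, and so
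\begin{equation}\label{carleson}
\sum_{n\in\Z}u^*(n)^2\le C\int_0^1|u_s|^2\dd s .
\end{equation}
For a process $u$ we write $\|u\|=(\E\int_0^1|u_s|^2\dd s)^{1/2}$.

\begin{lemma}\label{lemscale}
Let $u$ be a real process with absolutely continuous paths and $\|u\|,\|u'\|<\infty$. For $0<\delta\le1$,
\[
\sum_N\|R^N_*(u)\|_2\le C\sqrt{\log Q}\,\big(\delta^{-1/2}\|u\|+\delta^{1/2}\|u'\|\big).
\]
\end{lemma}

\begin{proof}
The kernel in \eqref{fubini} has the Fourier expansion, convergent in $L^2(0,1)$,
\[
\rho(s)=\frac1{2N}+\sum_{n\ne0,\ N\mid n}\frac{e^{2\pi\ii ns}}{2\pi\ii n}.
\]
Insert it into \eqref{fubini}, and integrate the terms with $|n|\le1/\delta$ by parts. Since $e^{2\pi\ii nt_j}=1$, the boundary terms for $n$ and $-n$ cancel. Therefore
\[
R^N_*(u)\le\frac{\sup|u|}{N}+2\sum_{n\ge1,\ N\mid n}c_n,\qquad
c_n=\begin{cases}u^*(n),&n\le1/\delta,\\ (u')^*(n)/n,&n>1/\delta.\end{cases}
\]
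Let $D(n)$ be the number of divisors of $n$ in $[Q,2Q)$. Summing over $N$ gives
\[
\sum_N\|R^N_*(u)\|_2\le\big\|\sup|u|\big\|_2+2\sum_{n\ge1}D(n)\|c_n\|_2 .
\]
The first term has the required bound, because
\[
\sup|u|^2\le\int_0^1\big(|u|^2+2|uu'|\big)\le\int_0^1\big(2\delta^{-1}|u|^2+\delta|u'|^2\big).
\]
For the second, \eqref{gcd} gives
\[
\sum_{n\le x}D(n)^2\le x\sum_{N,N'}\frac{\gcd(N,N')}{NN'}\le Cx\log Q .
\]
Summation over dyadic ranges then yields $\sum_{n>x}D(n)^2n^{-2}\le Cx^{-1}\log Q$. Take $x=1/\delta$, and apply the Cauchy--Schwarz inequality and \eqref{carleson} on each of the ranges $n\le x$ and $n>x$.
\end{proof}

\begin{proposition}\label{proptypical}
Let $0<\alpha\le1$, and let $a:[0,1]\to[0,1]$ be nondecreasing. If a real c\`adl\`ag process $G$ satisfies $\E|G_t-G_s|^2\le(a(t)-a(s))^\alpha$ for $s\le t$, then
\[
\sum_N\|R^N_*(G)\|_2\le\begin{cases}C(\log Q)^{3/2},&\alpha=1,\\ CQ^{1-\alpha}(\log Q)^{1/2},&\alpha<1.\end{cases}
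\]
\end{proposition}

\begin{proof}
We may assume $G_0=0$. Extend $G$ and $a$ as constants after time $1$, and put $G^\delta_t=\delta^{-1}\int_t^{t+\delta}G_s\dd s$ for $0<\delta\le1$. Then $(G^\delta)'_t=(G_{t+\delta}-G_t)/\delta$ almost everywhere, and
\begin{equation}\label{pointwise}
\|G_t-G_t^\delta\|_2\le\big(a(t+\delta)-a(t)\big)^{\alpha/2}.
\end{equation}
Since $\int_0^1(a(t+\delta)-a(t))\dd t\le\delta$, Jensen's inequality gives
\begin{equation}\label{smooth}
\|G-G^\delta\|\le\delta^{\alpha/2},\qquad \|(G^\delta)'\|\le\delta^{\alpha/2-1}.
\end{equation}
Let $\delta_l=2^{-l}$, and let $m$ be the least integer with $\delta_m\le(2Q)^{-2}$. Write
\[
G=G^{\delta_0}+\sum_{l=1}^m\big(G^{\delta_l}-G^{\delta_{l-1}}\big)+u,\qquad u=G-G^{\delta_m}.
\]
The first term contributes at most $1$, by the total variation bound for $R^N_*$. By Lemma \ref{lemscale} with $\delta=\delta_l$ and \eqref{smooth}, the middle sum contributes at most
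\[
C\sqrt{\log Q}\,\sum_{l=1}^m2^{l(1-\alpha)/2}.
\]
As $2^m<8Q^2$, this has the required size.

It remains to treat $u$, for which we use
\[
R^N_*(u)\le\int_0^1|u_s|\dd s+\frac1Q\sum_{j<N}|u_{j/N}| .
\]
By \eqref{smooth}, the integrals contribute at most $Q\delta_m^{\alpha/2}\le Q^{1-\alpha}$. Let $\mathcal Z$ be the set of all mesh points in $[0,1)$ with $Q\le N<2Q$, and let $\mu(z)$ be the number of these meshes containing $z$. Two meshes share $\gcd(N,N')$ such points, so $\sum_z\mu(z)^2\le CQ^2\log Q$ by \eqref{gcd}.

The set $\mathcal Z$ has at most $2Q^2$ elements. They are fractions with denominators below $2Q$, so any two are more than $(2Q)^{-2}\ge\delta_m$ apart. Hence the numbers $a_z=a(z+\delta_m)-a(z)$ have sum at most $1$, and $\sum_za_z^\alpha\le(2Q^2)^{1-\alpha}$. By \eqref{pointwise} and the Cauchy--Schwarz inequality,
\[
\frac1Q\sum_{z\in\mathcal Z}\mu(z)\|u_z\|_2\le\frac1Q\Big(\sum_z\mu(z)^2\Big)^{1/2}\Big(\sum_za_z^\alpha\Big)^{1/2}\le CQ^{1-\alpha}\sqrt{\log Q}.\qedhere
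\]
\end{proof}

\begin{theorem}\label{thmtypical}
Assume the Standing Hypothesis \ref{hyp} with $r=1$. Let $Y$ be a semi-martingale, let $\Lambda_2<\infty$, and suppose that, for some $0<\alpha\le1$,
\[
|f(t,x,y)-f(t,x,y')|\le L|y-y'|^\alpha .
\]
Put $\kappa=3/2$ if $\alpha=1$, and $\kappa=1/2$ otherwise. Then, for all $Q\ge2$,
\begin{equation}\label{typical}
\frac1Q\sum_{Q\le N<2Q}\Big\|\max_j|X_{t_j}-X^N_{t_j}|\Big\|_2\le C\Lambda_2\,\frac{(\log Q)^\kappa}{Q^\alpha}.
\end{equation}
In particular, for every $\varepsilon>0$, the norm in \eqref{typical} is at most $N^{-\alpha}(\log N)^{\kappa+\varepsilon}$ for all $N$ outside a set of natural density zero.
\end{theorem}

\begin{proof}
Choose a decomposition of $Y$ with $\|V_1+[Z]_1^{1/2}\|_2\le\Lambda_2$, and set
\[
a(t)=\frac t2+\frac{\E([Z]_t+V_t^2)}{2\Lambda_2^2}\in[0,1].
\]
For $s\le t$ we have $(V_t-V_s)^2\le V_t^2-V_s^2$, so $\E|Y_t-Y_s|^2\le4\Lambda_2^2(a(t)-a(s))$. By \eqref{lipx}, \eqref{lipt}, \eqref{apriori} and Jensen's inequality, $G_t=f(t,X_t,Y_t)$ satisfies
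\[
\|G_t-G_s\|_2\le C\Lambda_2(t-s)+L\|Y_t-Y_s\|_2^\alpha\le C\Lambda_2\big(a(t)-a(s)\big)^{\alpha/2}.
\]
Proposition \ref{proptypical}, applied to the components of $G/(C\Lambda_2)$, and Lemma \ref{lembasic} give \eqref{typical}. By Markov's inequality, the proportion of exceptional $N$ in $[Q,2Q)$ is $O((\log Q)^{-\varepsilon})$.
\end{proof}

\begin{remark}
The semi-martingale property was used only to bound second moments of increments. Suppose instead that $W\in L^2$ and $\|Y_t-Y_s\|_2\le c|t-s|^\theta$ with $0<\theta\le1/2$, and that $f$ is Lipschitz in $y$. Then Proposition \ref{proptypical} applies with $a(t)=t$ and $\alpha=2\theta$. On almost every mesh, the classical order $\theta$ thus improves to $2\theta$, up to a logarithm.
\end{remark}

\section{Examples showing optimality}

All the examples concern the scalar equation
\begin{equation}\label{example}
\frac{\mathrm{d}X_t}{\mathrm{d}t}=g(Y_t),\quad X_0=0,\quad 0\le t\le1,\qquad g(y)=\sum_{l\ge1}c_l\cos(2^ly),
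\end{equation}
with summable coefficients $c_l\ge0$. Its Euler error at time $1$ is $R^N_N(g(Y))$.

\begin{lemma}\label{lemwalk}
Let $m\ge1$, and let $\beta:[0,1]\to\{-1,1\}$ be right-continuous with at most $4^{m+1}$ jumps. There is a martingale $Y$ with $\E Y_1^2\le8\pi^2$ such that, for every $N$,
\[
\E|X_1-X_1^N|\ge c_m|R^N_N(\beta)| .
\]
\end{lemma}

\begin{proof}
Put $a=2^{-m}\pi$. Let $Y_0$ be uniform on the even multiples of $a$ in $[0,2\pi)$ if $\beta(0)=1$, and on the odd multiples otherwise. At each jump of $\beta$, add an independent symmetric step $\pm a$. This defines a martingale with $\E Y_1^2\le4\pi^2+4^{m+1}a^2=8\pi^2$.

Modulo $2\pi$, the variable $Y_t$ is uniform on the even or on the odd multiples of $a$, according to the sign of $\beta(t)$. So $\E\cos(2^lY_t)$ equals $0$ for $l<m$, equals $\beta(t)$ for $l=m$, and equals $1$ for $l>m$. Thus $\E g(Y_t)$ is $c_m\beta(t)$ plus a constant, and $\E R^N_N(g(Y))=c_mR^N_N(\beta)$.
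\end{proof}

\subsection{Optimality of the orders}

A single example shows that the exponents in Corollary \ref{corholder} and Theorem \ref{thmtypical} cannot be increased.

\begin{proposition}\label{propsharp}
Let $0<\alpha\le2$ and $c_l=l^{-2}2^{-\alpha l}$. Then $g$ satisfies \eqref{second}, is $\alpha$-H\"older if $\alpha\le1$, and has a bounded continuous derivative if $\alpha\ge1$. There are a square-integrable martingale $Y$ and a constant $c>0$ such that
\begin{align*}
\E|X_1-X^N_1|&\ge c\,N^{-\alpha/2}(\log N)^{-4}&&\text{for }N=4,4^2,4^3,\dots,\\
\E|X_1-X^N_1|&\ge c\,N^{-\alpha}(\log N)^{-4}&&\text{for all }N\ge2 .
\end{align*}
\end{proposition}

\begin{proof}
The regularity of $g$ follows term by term from $\sum_l2^{\alpha l}c_l<\infty$. For each $m$, the meshes with $N\le2^m$ and with $N=4^m$ together cut $[0,1)$ into at most $2\cdot4^m$ intervals. Let $\beta_m$ be $1$ on the first half and $-1$ on the second half of each of these intervals, all halves being closed on the left, and let $\beta_m(1)=-1$. Then $\beta_m$ has at most $4^{m+1}$ jumps. It has integral zero and equals $1$ at all the mesh points in $[0,1)$, so $R^N_N(\beta_m)=-1$ for each of these $N$.

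Mix the martingales given by Lemma \ref{lemwalk} with probabilities proportional to $m^{-2}$. The mixture is a square-integrable martingale. Its error is at least a constant times $m^{-4}2^{-\alpha m}$ whenever $N=4^m$ or $N\le2^m$. This gives the first bound. For the second, take $m=\lceil\log_2N\rceil$.
\end{proof}

For $\alpha=1$, this example meets all the hypotheses of \cite[Theorem 7.1]{KR} except those on $D_{yy}f$, and it has no strong order above $1/2$.

\subsection{The logarithm cannot be dropped}

\begin{proposition}\label{proplog}
There are a function $g$ as in \eqref{example}, with a bounded continuous derivative, and a square-integrable martingale $Y$ such that
\[
\sup_Q\sum_{Q\le N<2Q}\E|X_1-X_1^N|=\infty .
\]
\end{proposition}

\begin{proof}
We first show that there is no constant $B$ such that
\begin{equation}\label{false}
\sum_{Q\le N<2Q}|R^N_N(\beta)|\le B\sqrt n
\end{equation}
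for all $Q$, all $n\ge1$, and all right-continuous $\beta:[0,1]\to\{-1,1\}$ with at most $n$ jumps. Suppose that there is one.

On the circle $\R/\Z$, let $\nu_N$ be the uniform probability measure on the points $j/N$ minus Lebesgue measure, so that $R^N_N(\beta)=-\int\beta\dd\nu_N$. Given $\epsilon_N\in\{-1,0,1\}$, put $\nu=(2Q)^{-1}\sum_{Q\le N<2Q}\epsilon_NN\nu_N$. Cut the circle into $n$ equal half-open arcs, and let $\beta$ have the sign of the $\nu$-measure of each arc. By \eqref{false}, the absolute values of these measures have sum at most $B\sqrt n$. Averaging over rotations of the arcs gives $\int_0^1|\nu([t,t+1/n))|\dd t\le B/\sqrt n$. Take $n=KQ$ with an integer $K\ge2$, and put $\chi_\lambda(s)=\#(\Z\cap[s,s+\lambda))-\lambda$. The last inequality becomes
\begin{equation}\label{dual}
\int_0^1\Big|\sum_{Q\le N<2Q}\epsilon_N\chi_{N/(KQ)}(Nt)\Big|\dd t\le2B\sqrt{Q/K}.
\end{equation}

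Fix an integer $J>2$. Let $q$ run over the integers in $[2Q/J,Q]$ that are coprime to $J!$. The groups $\{mq:Q\le mq<2Q\}$ are disjoint, because $m<J$ in each of them. Give every group an independent random sign, and let $\epsilon_N=0$ outside the groups. By \eqref{dual} and Khintchine's inequality,
\[
\int_0^1\Big(\frac KQ\sum_qH_K(q/Q,qt)^2\Big)^{1/2}\dd t\le CB,\qquad H_K(x,s)=\sum_{m:\,1\le mx<2}\chi_{mx/K}(ms).
\]
The function $H_K^2$ is Riemann integrable on $[2/J,1]\times\R/\Z$. For irrational $t$, Weyl's theorem shows that the points $(q/Q,qt)$ become equidistributed in this set as $Q\to\infty$, within each residue class of $q$ modulo $J!$. The integers coprime to $J!$ have density $d_J=\prod_{p\le J,\ p\text{ prime}}(1-1/p)$. So Fatou's lemma gives
\begin{equation}\label{limitQ}
d_J\int_{2/J}^1\int_0^1KH_K(x,s)^2\dd s\dd x\le CB^2 .
\end{equation}

As a function of $s$, $\chi_{mx/K}(ms)$ is the indicator of the union of the arcs $(j/m-x/K,j/m]$, minus its mean $mx/K$. For large $K$, the unions belonging to $m$ and $m'$ meet in a set of measure $\gcd(m,m')x/K$. Hence, with $\varphi$ denoting Euler's totient function,
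\begin{align*}
\lim_{K\to\infty}\int_0^1KH_K(x,s)^2\dd s&=x\sum_{1/x\le m,m'<2/x}\gcd(m,m')\\
&\ge x\sum_{l\le1/x}\frac{\varphi(l)}{(2lx)^2}\ge\frac{\log(1/x)}{Cx}.
\end{align*}
Here we used that $\gcd(m,m')$ is the sum of $\varphi(l)$ over the common divisors $l$, and the standard bound $\sum_{l\le y}\varphi(l)/l^2\ge C^{-1}\log y$. Fatou's lemma in \eqref{limitQ} now yields $d_J\log^2(J/2)\le CB^2$. But $d_J\ge1/(C\log J)$ by Mertens' theorem, which is a contradiction for large $J$.

Consequently, for each $i\ge1$ there are $Q_i,n_i,\beta_i$ violating \eqref{false} with $B=8^i$. Choose $m_i$ with $4^{m_i-1}\le n_i<4^{m_i}$, and set
\[
g(y)=\sum_{i\ge1}2^{-i-m_i}\cos(2^{m_i}y).
\]
Then $g$ is $C^1$ with $|g'|\le1$, and $c_{m_i}\ge2^{-i-m_i}$. Mix, with probabilities $2^{-i}$, the martingales which Lemma \ref{lemwalk} associates with $(m_i,\beta_i)$. The mixture is a square-integrable martingale, and
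\[
\sum_{Q_i\le N<2Q_i}\E|X_1-X_1^N|\ge2^{-i}\,2^{-i-m_i}\,8^i\sqrt{n_i}\ge2^{i-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt}
R.~Altmeyer.
\newblock Central limit theorems for discretized occupation time functionals.
\newblock arXiv:1909.00474.

\bibitem{Car}
L.~Carleson.
\newblock On convergence and growth of partial sums of Fourier series.
\newblock {\em Acta Math.}, 116:135--157, 1966.

\bibitem{CJPS}
E.~\c{C}inlar, J.~Jacod, P.~Protter, and M.~J. Sharpe.
\newblock Semimartingales and Markov processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 54:161--219, 1980.

\bibitem{Gra}
L.~Grafakos.
\newblock {\em Modern Fourier Analysis}.
\newblock Springer, 3rd edition, 2014.

\bibitem{HK}
X.~Han and P.~E. Kloeden.
\newblock {\em Random Ordinary Differential Equations and Their Numerical Solution}.
\newblock Springer, 2017.

\bibitem{Hir}
M.~Hirokane.
\newblock Asymptotic error distributions for Euler--Maruyama schemes with additive semimartingale noise.
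\newblock arXiv:2610.20225, 2026.

\bibitem{Hun}
R.~A. Hunt.
\newblock On the convergence of Fourier series.
\newblock In {\em Orthogonal Expansions and their Continuous Analogues}, pages 235--255. Southern Illinois Univ. Press, 1968.

\bibitem{JJM}
J.~Jacod, A.~Jakubowski, and J.~M\'emin.
\newblock On asymptotic errors in discretization of processes.
\newblock {\em Ann. Probab.}, 31(2):592--608, 2003.

\bibitem{KKV}
N.~Kalton, S.~V. Konyagin, and L.~Vesel\'y.
\newblock Delta-semidefinite and delta-convex quadratic forms in Banach spaces.
\newblock arXiv:math/0605549.

\bibitem{KR}
P.~E. Kloeden and R.~M.~S. Rosa.
\newblock Strong order-one convergence of the Euler method for random ordinary differential equations driven by semi-martingale noises.
\newblock arXiv:2306.15418.

\bibitem{KKNU}
P.~Kritzer, F.~Y. Kuo, D.~Nuyens, and M.~Ullrich.
\newblock Lattice rules with random $n$ achieve nearly the optimal $\mathcal O(n^{-\alpha-1/2})$ error independently of the dimension.
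\newblock arXiv:1706.04502.

\bibitem{Mey}
P.-A. Meyer.
\newblock Un cours sur les int\'egrales stochastiques.
\newblock In {\em S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, pages 245--400. Springer, 1976.

\bibitem{Pro}
P.~E. Protter.
\newblock {\em Stochastic Integration and Differential Equations}.
\newblock Springer, 2nd edition, 2005.

\bibitem{WCHK}
P.~Wang, Y.~Cao, X.~Han, and P.~E. Kloeden.
\newblock Mean-square convergence of numerical methods for random ordinary differential equations.
\newblock {\em Numer. Algorithms}, 87(1):299--333, 2021.

\end{thebibliography}

\end{document}
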